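\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Generalized resolvents of commuting tuples]{Generalized Resolvents and Maximal Radius of Regularity for Commuting Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a commuting $d$-tuple of Hilbert space operators and let $K$ be a linearly convex compact subset of its regular domain. The Koszul differential of $T$ has a generalized resolvent near $K$ if and only if the bundles of joint eigenvectors of $T$ and of $T^*$ are trivial there. This statement fails for every compact set which is not linearly convex. As a consequence, the Badea--Mbekhta formula for the maximal radius of regularity holds in any number of variables and for any norm on $\C^d$. In particular, it computes the distance to the Taylor spectrum. Zem\'anek's formula for the left spectrum is extended to commuting tuples in C$^*$-algebras, and is shown to fail for a pair in the disc algebra.
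\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a separable complex Hilbert space, of finite or infinite dimension, and $T=(T_1,\dots,T_d)$ is a commuting tuple in $L(H)$. We write $N(A)$, $\im A$ and $r_\sigma(A)$ for the kernel, range and spectral radius of an operator $A$. Let $\Lambda=\bigoplus_p\Lambda^p$ be the exterior algebra of $\C^d$. The {\sl Koszul differential} of $T$ acts on $\Lambda\otimes H$ by
$$\delta(T)(\xi\otimes x)=\sum_{j=1}^d(e_j\wedge\xi)\otimes T_jx ,$$
and $\delta^p(T):\Lambda^p\otimes H\to\Lambda^{p+1}\otimes H$ is its part in degree $p$. A point $\lambda\in\C^d$ is regarded as a scalar tuple, so that $\delta(T-\lambda)=\delta(T)-\delta(\lambda)$. The {\sl Taylor spectrum} $\sigma(T)$ consists of the $\lambda$ for which $\im\delta(T-\lambda)\ne N(\delta(T-\lambda))$.

The {\sl regular domain} $\reg(T)$ is the set of points of $\C^d$ near which there is an analytic function $G$, with values in $L(\Lambda\otimes H)$, such that
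\begin{equation}\label{gi}
\begin{split}
\delta(T-\lambda)G(\lambda)\delta(T-\lambda)&=\delta(T-\lambda),\\
G(\lambda)\delta(T-\lambda)G(\lambda)&=G(\lambda).
\end{split}
\end{equation}
If only the first equation holds, replacing $G$ by $G\delta G$ gives both. Generalized inverses will always have degree $-1$, that is, they map $\Lambda^{p}\otimes H$ into $\Lambda^{p-1}\otimes H$. The {\sl generalized spectrum} is $\sigma_g(T)=\C^d\setminus\reg(T)$. A {\sl generalized resolvent} of $T$ on an open set $U$ is a function $G$ satisfying (\ref{gi}) and the resolvent identity
\begin{equation}\label{res}
G(\lambda)-G(\mu)=G(\lambda)\,\delta(\lambda-\mu)\,G(\mu),\qquad\lambda,\mu\in U .
\end{equation}
Such a function is automatically analytic. For $d=1$ and connected $U$ these are the classical notions, written for $T-\lambda$ in place of $\lambda-T$.

For a single operator, the existence of generalized resolvents was studied by Apostol and Clancey \cite{AC}, and the one-sided case is treated in \cite[Chapter 9]{AFHV}. Badea and Mbekhta \cite[Theorems 2.2 and 2.3]{BM1} constructed generalized resolvents near compact subsets of each component of $\reg(T)$. They deduced that
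\begin{equation}\label{BM}
\dist(0,\sigma_g(T))=\sup\Big\{\frac1{r_\sigma(S)}:TST=T\Big\}\qquad(0\in\reg(T)).
\end{equation}
For left invertible $T$ this is the Hilbert space case of a conjecture of Zem\'anek. The same authors extended (\ref{BM}) to Fredholm pencils in one parameter \cite{BM2}. Recently Golovanov \cite{Go} showed that the supremum need not be attained and that there need not be a generalized resolvent on a whole component of $\reg(T)$. That paper also contains existence results on Banach spaces. All of this work concerns one complex variable. For tuples, spectral radius formulas for the {\sl outer} radius of the joint spectrum are available (see \cite{SSS}), but we know of no counterpart of (\ref{BM}).

This paper extends both theorems of Badea and Mbekhta to commuting tuples. A new phenomenon appears for $d\ge2$: the shape of the set matters. A compact set $K\subset\C^d$ is {\sl linearly convex} if each point outside $K$ lies on a complex affine hyperplane disjoint from $K$. All convex compact sets, and all products of planar compact sets, have this property. We show that linear convexity is exactly the condition needed for the existence theorem (Theorem \ref{main}). It follows that, for $0\in\reg(T)$ and for every norm $|\cdot|$ on $\C^d$,
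$$\dist(0,\sigma_g(T))=\sup\Big\{\frac1{r(S)}:\delta(T)S\delta(T)=\delta(T)\Big\},$$
where $r(S)=\sup_{|\lambda|\le1}r_\sigma(S\delta(\lambda))$. No Fredholm condition is imposed. We also obtain formulas for the distance to the Taylor spectrum and to the joint left spectrum. These results are in Section 2.

The main difficulty lies in the kernels of $\delta^p(T-\lambda)$ for $1\le p\le d-1$, which do not occur in one variable. Section 3 shows that they always have a fixed complement. The proof rests on a dichotomy. Either the essential spectrum is large enough to realize every rational function on $K$ by a feedback connection, or the Taylor spectrum lies on a complex curve, apart from isolated points. In the second case the problem can be reduced by similarities to a normal tuple.

\section{Generalized resolvents of tuples and radius of regularity}

\subsection{Generalized resolvents near linearly convex sets}

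We begin with some local remarks. On $\reg(T)$ the kernel and the range of $\delta(T-\lambda)$ are locally the ranges of analytic idempotents. Hence the orthogonal projections onto them are norm continuous, and therefore
\begin{equation}\label{open}
\sigma(T)\cap\reg(T)\ \mbox{ is open.}
\end{equation}
If $\lambda_0\notin\sigma(T)$, choose $h_0$ of degree $-1$ such that $c(\lambda)=\delta(T-\lambda)h_0+h_0\delta(T-\lambda)$ equals $I$ at $\lambda_0$. Since $c(\lambda)$ commutes with $\delta(T-\lambda)$, the function $h=h_0c^{-1}$, which is analytic near $\lambda_0$, satisfies
\begin{equation}\label{hom}
\delta(T-\lambda)h(\lambda)+h(\lambda)\delta(T-\lambda)=I .
\end{equation}
In particular $\sigma_g(T)\subset\sigma(T)$. The next lemma has a one-parameter antecedent in \cite[Section 5]{BM2}.

\begin{lem}\label{local}
Let $0\in\reg(T)$ and $\delta(T)S\delta(T)=\delta(T)$. Then $G(\lambda)=(I-S\delta(\lambda))^{-1}S$ satisfies the first equation in {\rm(\ref{gi})} on every connected open neighborhood of $0$ on which the inverse exists.
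\end{lem}

\begin{proof}
The operator $Q=I-S\delta(T)$ is an idempotent with range $N(\delta(T))$. Put $B(\lambda)=I-S\delta(\lambda)=Q+S\delta(T-\lambda)$. Then
$$I-G(\lambda)\delta(T-\lambda)=B(\lambda)^{-1}Q .$$
On $N(\delta(T-\lambda))$ the operator $B(\lambda)$ agrees with $Q$. By continuity of the kernels, $Q$ maps this space onto $N(\delta(T))$ for small $\lambda$. Thus $\delta(T-\lambda)B(\lambda)^{-1}Q=0$ near $0$, and we conclude by analytic continuation.
\end{proof}

Write $N_p(T,\lambda)=N(\delta^p(T-\lambda))$. In particular, $N_0(T,\lambda)$ is the joint eigenspace $\bigcap_jN(T_j-\lambda_j)$. Given a compact set $K\subset\reg(T)$, we say that $T$ has {\sl property} $(C_p)$ on $K$ if one closed subspace of $\Lambda^p\otimes H$ is complementary to $N_p(T,\lambda)$ for all $\lambda\in K$. Equivalently, some bounded operator $\Phi$ from $\Lambda^p\otimes H$ to a Hilbert space is bijective on each $N_p(T,\lambda)$. This property is invariant under similarity. By compactness, the same complement serves all subspaces sufficiently close, in the gap metric, to one of the $N_p(T,\lambda)$, $\lambda\in K$.

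A linearly convex compact set $K$ has a basis of Stein neighborhoods of the form $\{\max_j|z_j|<M,\ \min_{i\le n}|\ell_i(z)|>1\}$, with $\ell_i$ affine. We use two standard facts about such $K$.

\begin{itemize}
\item[(A)] A Banach space valued function analytic near $K$ is a uniform limit on $K$ of quotients $P/q$, where $P$ is a vector valued polynomial and $q$ is a scalar polynomial without zeros on $K$. This is the Oka--Weil theorem for rationally convex sets.
\item[(B)] If $K\subset\reg(T)$ and the bundle $N_p(T,\lambda)$ is topologically trivial over $K$, then there are a Hilbert space $W$ and operator functions $Y(\lambda):W\to\Lambda^p\otimes H$ and $L(\lambda)$, analytic near $K$, with
$$\im Y(\lambda)=N_p(T,\lambda),\qquad L(\lambda)Y(\lambda)=I .$$
Here $Y$ comes from the Oka principle \cite{Bu} and $L$ from Allan's theorem \cite{Al}. Triviality is automatic if all the fibres are infinite dimensional \cite{Ku}.
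\end{itemize}

Our existence theorem is the following.

\begin{thm}\label{main}
Let $K\subset\C^d$ be a nonempty compact set.
\begin{enumerate}
\item Suppose that $K$ is linearly convex and $K\subset\reg(T)$. Then $T$ has a generalized resolvent on a neighborhood of $K$ if and only if the bundles $N_0(T,\lambda)$ and $N_0(T^*,\bar\lambda)$, $\lambda\in K$, are topologically trivial. In particular it has one if $K$ is contractible, or if $K\cap\sigma(T)=\emptyset$.
\item If $K$ is not linearly convex, there is a tuple $T$ with $K\cap\sigma(T)=\emptyset$ which has no generalized resolvent near $K$.
\end{enumerate}
\end{thm}

For $d=1$ every compact set is linearly convex, and complex bundles over a plane domain are trivial. So we recover \cite[Theorem 2.2]{BM1}, one component of $\reg(T)$ at a time.

\begin{proof}
As in \cite[Theorem 3.5]{BM2}, generalized resolvents correspond to fixed complements. Indeed, (\ref{res}) shows that $\im G(\lambda)$ and $N(G(\lambda))$ are constant. By (\ref{gi}) they are graded complements of $N(\delta(T-\lambda))$ and $\im\delta(T-\lambda)$, respectively. Conversely, suppose that such fixed complements exist on $K$. They remain complements near $K$. Let $G(\lambda)$ be the generalized inverse having them as range and kernel. Then
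$$G(\lambda)\delta(T-\mu)G(\mu)=G(\lambda),\qquad G(\lambda)\delta(T-\lambda)G(\mu)=G(\mu),$$
and subtraction gives (\ref{res}).

The Hodge star identifies $\delta^p(T-\lambda)^*$ with $\pm\delta^{d-1-p}(T^*-\bar\lambda)$, and so it identifies $(\im\delta^p(T-\lambda))^\perp$ with $N_{d-1-p}(T^*,\bar\lambda)$. Hence $T$ has a generalized resolvent near $K$ if and only if $(C_0),\dots,(C_{d-1})$ hold both for $T$ on $K$ and for $T^*$ on the complex conjugate of $K$.

(1) The properties $(C_1),\dots,(C_{d-1})$ always hold, by Theorem \ref{compl} below. It remains to see that $(C_0)$ is equivalent to the triviality of $N_0(T,\lambda)$. An operator $\Phi$ as in the definition of $(C_0)$ is a trivialization. Conversely, take $Y$ and $L$ from (B), with $p=0$. Applying (A) to $L$, we find a polynomial $P(\lambda)=\sum\lambda^\alpha P_\alpha$ such that $P(\lambda)Y(\lambda)$ is invertible on $K$. Put $\Phi=\sum P_\alpha T^\alpha$. Since $T_jY(\lambda)=\lambda_jY(\lambda)$, we have $\Phi Y(\lambda)=P(\lambda)Y(\lambda)$. This gives $(C_0)$.

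(2) Choose $a\notin K$ such that every hyperplane through $a$ meets $K$, and let $T=a$ on $H=\C$. Then $\im\delta^0(T-\lambda)$ is the line spanned by $a-\lambda$. If $M\subset\C^d$ were complementary to all these lines, $\lambda\in K$, the hyperplane $a+M$ would miss $K$.
\end{proof}

\subsection{The radius of regularity of a tuple}

Fix any norm $|\cdot|$ on $\C^d$, measure distances with it, and put
$$r(S)=\sup_{|\lambda|\le1}r_\sigma(S\delta(\lambda)).$$
If $d=1$ and the norm is the modulus, an operator $S$ of degree $-1$ is just an operator on $H$, and $r(S)=r_\sigma(S)$. Thus the following theorem contains (\ref{BM}).

\begin{thm}\label{radius}
For every commuting tuple $T$ with $0\in\reg(T)$,
$$\dist(0,\sigma_g(T))=\sup\Big\{\frac1{r(S)}:\delta(T)S\delta(T)=\delta(T)\Big\}.$$
\end{thm}

\begin{proof}
Let $\delta(T)S\delta(T)=\delta(T)$. The operator $I-S\delta(\lambda)$ is invertible on the ball $|\lambda|<1/r(S)$, so this ball lies in $\reg(T)$ by Lemma \ref{local}.

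Conversely, let $0<\rho<\dist(0,\sigma_g(T))$. Theorem \ref{main} gives a generalized resolvent $G$ near the convex set $K=\{|\lambda|\le\rho\}$. Put $S=G(0)$. By (\ref{res}),
$$G(\lambda)-S=G(\lambda)\delta(\lambda)S=S\delta(\lambda)G(\lambda).$$
Hence $I+G(\lambda)\delta(\lambda)$ is the inverse of $I-S\delta(\lambda)$ for $\lambda\in K$. Since $K$ is balanced, $r_\sigma(S\delta(\lambda))<1$ on $K$. Therefore $r(S)\le1/\rho$.
\end{proof}

\noindent{\bf Remark.} The supremum cannot be replaced by a maximum, even for $d=1$; see \cite[Theorem 1.1]{Go}.

\begin{cor}\label{taylor}
If $0\notin\sigma(T)$, then
$$\dist(0,\sigma(T))=\sup\Big\{\frac1{r(S)}:S\delta(T)+\delta(T)S=I,\ S^2=0\Big\}.$$
\end{cor}

\begin{proof}
By (\ref{open}), a ball centered at $0$ and contained in $\reg(T)$ misses $\sigma(T)$. So $\dist(0,\sigma(T))=\dist(0,\sigma_g(T))$. Every $S$ in the statement satisfies $\delta(T)S\delta(T)=\delta(T)$. On the other hand, on the ball $K$ of the preceding proof the kernel and the range of $\delta(T-\lambda)$ coincide, so we may use the same fixed complement for both. Then $S=G(0)$ satisfies $S^2=0$ and $S\delta(T)+\delta(T)S=I$.
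\end{proof}

\subsection{The distance to the left spectrum}

Let $a=(a_1,\dots,a_d)$ be a commuting tuple in a unital Banach algebra. Its {\sl left spectrum} $\sigma_\ell(a)$ is the set of $\lambda$ for which $\sum b_j(a_j-\lambda_j)=1$ has no solution. For an arbitrary tuple $s$ put $r(s)=\sup_{|\lambda|\le1}r_\sigma(\sum\lambda_js_j)$.

When $d\ge2$, left invertibility concerns only $\delta^0$, so Theorem \ref{radius} does not apply to it. A direct argument gives the following extension of \cite[Corollary 2.5]{BM1}.

\begin{thm}\label{left}
Let $a$ be a commuting tuple in a unital C$^*$-algebra. If $K$ is a convex compact set disjoint from $\sigma_\ell(a)$, there are elements $b_j$ of the algebra with
$$\re\sum_jb_j(a_j-\lambda_j)\ge1\qquad(\lambda\in K).$$
If $0\notin\sigma_\ell(a)$, then
$$\dist(0,\sigma_\ell(a))=\sup\Big\{\frac1{r(s)}:\sum_js_ja_j=1\Big\}.$$
\end{thm}

\begin{proof}
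Represent the algebra faithfully on a Hilbert space. Let $\theta(z)$ be the Euclidean distance from $z$ to $K$. For $z\notin K$ let $\nu(z)$ be the Euclidean unit vector pointing from the nearest point of $K$ to $z$, and put $\nu=0$ on $K$. By convexity,
$$\re\sum_j\overline{\nu_j(z)}(z_j-\lambda_j)\ge\theta(z)\qquad(\lambda\in K).$$
Choose $c>0$ such that $\sum\|(a_j-z_j)y\|^2\ge c^2\|y\|^2$ whenever $\theta(z)\le c$. For $k>0$ let $\mu$ be the probability measure on $\C^d$ with density proportional to $\exp(-k\sum|z_j|^2)$, and set
$$w(z)=\exp\Big(k\sum_j\bar z_ja_j\Big),\qquad b_j=\int\overline{\nu_j(z)}\,w(z)^*w(z)\,d\mu(z).$$
Fix a vector $x$. Put $f(z)=w(z)x$, $g_j=(a_j-z_j)f$ and $J=\int\|f\|^2d\mu$. Since $\int f\,d\mu=x$, we have $J\ge\|x\|^2$. Also $\partial f/\partial\bar z_j=ka_jf$ and $\partial g_j/\partial z_j=-f$. The $z_j$-derivative of $\langle g_j,f\rangle\exp(-k\sum|z_i|^2)$ has Lebesgue integral zero, and this says that
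$$\int\|g_j\|^2\,d\mu=J/k .$$
Hence the set $\{\theta\le c\}$ contributes at most $dJ/(kc^2)$ to $J$. For $\lambda\in K$ we get
\begin{align*}
\re\Big\langle\sum_jb_j(a_j-\lambda_j)x,x\Big\rangle
&=\re\int\sum_j\bar\nu_j\big((z_j-\lambda_j)\|f\|^2+\langle g_j,f\rangle\big)\,d\mu\\
&\ge\Big(c-\frac d{kc}-\sqrt{d/k}\Big)J .
\end{align*}
Taking $k$ large and rescaling the $b_j$ proves the first assertion.

Apply it to the closed ball $K$ with center $0$ and radius $\rho<\dist(0,\sigma_\ell(a))$, and put $s_j=(\sum_ib_ia_i)^{-1}b_j$. Then $\sum s_ja_j=1$, and $1-\sum\lambda_js_j=\sum s_j(a_j-\lambda_j)$ is invertible on $K$. So $r(s)\le1/\rho$. Conversely, whenever $\sum s_ja_j=1$, the same identity shows that $\sigma_\ell(a)$ misses the ball $|\lambda|<1/r(s)$.
\end{proof}

\noindent{\bf Example.} The formula fails for pairs in commutative Banach algebras. In the disc algebra take $a=(\zeta,4\zeta^2-1)$, and use the Euclidean norm. Considering $|\zeta|\ge1/3$ and $|\zeta|\le1/3$ separately, we see that $\dist(0,\sigma_\ell(a))\ge1/3$. If $s_1a_1+s_2a_2=1$, then $s_1(\pm1/2)=\pm2$. The Schwarz lemma, applied to the odd part of $s_1$, gives $r(s)\ge\|s_1\|_\infty\ge4$. So the supremum is at most $1/4$.

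\section{Fixed complements for the Koszul kernels}

\subsection{Similarity and diagonal tuples}

Tuples are normed by $\max_j\|T_j\|$. We write $R\to R'$ if $R'$ is a norm limit of tuples similar to $R$. This relation is transitive.

For a compact set $F\subset\C^d$, let $\Delta_F$ be a diagonal tuple whose eigenvalues form a countable dense subset of $F$, each having infinite multiplicity. (The tuple $\Delta_\emptyset$ acts on the zero space.) Matching eigenvalues shows that $\Delta_F$ is within $\eta$ of a unitary conjugate of $\Delta_{F'}$ if the Hausdorff distance between $F$ and $F'$ is less than $\eta$. By the spectral theorem, $M\oplus\Delta_F$ is approximately unitarily equivalent to $\Delta_F$ for each commuting normal tuple $M$, on a separable space, with spectrum in $F$.

The three lemmas below are in the spirit of the theory of similarity orbits of a single operator \cite{AFHV}. The first uses Rota's renorming \cite{Ro}, with Fock space weights. Call an invertible operator $X$ {\sl admissible} for an operator or a tuple if $\|XCX^{-1}\|\le\|C\|$ for all $C$ in its commutant.

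\begin{lem}\label{fock}
For every commuting tuple $R$ there are admissible $X_n$ such that the self-commutators of the operators $X_nR_jX_n^{-1}$ tend to $0$ in norm.
\end{lem}

\begin{proof}
For one operator $A$ and for $k>0$, put
$$X=\Big(\sum_{n\ge0}\frac{k^n}{n!}A^{*n}A^n\Big)^{1/2},\qquad A_{[k]}=XAX^{-1}.$$
Clearly $X$ is admissible for $A$. On $\ell^2(H)$, where $A$ acts coordinatewise, consider the closed operator
$$(\alpha f)_n=\sqrt{(n+1)/k}\,f_{n+1}.$$
Both $\alpha$ and $\alpha^*$ have domain $\mathcal D=\{f:\sum n\|f_n\|^2<\infty\}$, and $\|\alpha^*f\|^2=\|\alpha f\|^2+\|f\|^2/k$. The map
$$Vx=\big(\sqrt{k^n/n!}\,A^nX^{-1}x\big)_{n\ge0}$$
is an isometry onto $N(\alpha-A)$, and $\alpha V=VA_{[k]}$. Hence $A_{[k]}^*=V^*\alpha^*V$, and
\begin{equation}\label{comm}
\|A_{[k]}^*x\|^2-\|A_{[k]}x\|^2=\frac{\|x\|^2}k-\dist(\alpha^*Vx,N(\alpha-A))^2 .
\end{equation}

Suppose for a moment that $A^*A-AA^*\le1/(2k)$. For $g\in\mathcal D$ we then have
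$$\|(\alpha-A)^*g\|^2=\|(\alpha-A)g\|^2+\frac{\|g\|^2}k+\|A^*g\|^2-\|Ag\|^2\ge\frac{\|g\|^2}{2k}.$$
By the closed range theorem, $\dist(g,N(\alpha-A))^2\le2k\|(\alpha-A)g\|^2$. The vector $g=\alpha^*Vx$ lies in $\mathcal D$ and satisfies $(\alpha-A)g=Vx/k$. So the squared distance in (\ref{comm}) is at most $2\|x\|^2/k$, and the self-commutator of $A_{[k]}$ has norm at most $1/k$.

For arbitrary $A$, formula (\ref{comm}) shows that $B=((A^*)_{[2k]})^*$ satisfies $B^*B-BB^*\le1/(2k)$. Thus $B_{[k]}$ is obtained from $A$ by an admissible similarity $X(A,k)$ and has self-commutator of norm at most $1/k$.

Now suppose that the conclusion holds for $j<m$, with $R^{(n)}=X_nRX_n^{-1}$. This sequence is bounded. Let $r=(r_1,\dots,r_d)$ be its class in
$$\mathcal Q=\ell^\infty(L(H))/c_0(L(H)).$$
The elements $r_j$, $j<m$, are normal, so they commute with $C^*(1,r_m)$ by Fuglede's theorem. For fixed $k$, the series defining $X(R_m^{(n)},k)$ converge uniformly in $n$, and these operators and their inverses are uniformly bounded. Their class is therefore an invertible element of $C^*(1,r_m)$. Hence conjugation by $X(R^{(n)}_m,k)$ changes $R^{(n)}_j$, $j<m$, by $o(1)$ as $n\to\infty$. For $n=n(k)$ large, the first $m$ self-commutators then have norm at most $2/k$. The product $X(R^{(n)}_m,k)X_n$ is admissible for $R$. Letting $k\to\infty$ completes the induction.
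\end{proof}

The next proof uses the familiar combination of a completely positive lifting and a dilation, as in \cite{Ar}.

\begin{lem}\label{absorb}
Let $R$ be a commuting tuple and let $\Sigma\subset\C^d$ be compact. Suppose that for each $\lambda\notin\Sigma$ there are operators $B_j$ commuting with $R$ such that $\sum B_j(R_j-\lambda_j)=I$. Then, for every $\eta>0$, there is an invertible $X$ such that $XRX^{-1}\oplus\Delta_\Sigma$ is within $\eta$ of a unitary conjugate of $\Delta_\Sigma$.
\end{lem}

\begin{proof}
Take $R^{(n)}=X_nRX_n^{-1}$ from Lemma \ref{fock}. Its class $r$ in $\mathcal Q$ is a commuting normal tuple. The sequences $X_nB_jX_n^{-1}$ are bounded, so the joint spectrum of $r$ lies in $\Sigma$. By the Choi--Effros theorem \cite{CE}, the functional calculus $C(\Sigma)\to\mathcal Q$ lifts to a sequence of unital completely positive maps $\varphi_n:C(\Sigma)\to L(H)$.

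Stinespring's theorem dilates $(\varphi_n(z_j))_j$ to a commuting normal tuple $M^{(n)}$, on a separable space, with spectrum in $\Sigma$. The $\varphi_n$ are asymptotically multiplicative, so the off-diagonal corners of $M^{(n)}$ tend to $0$. Thus
$$M^{(n)}=(R^{(n)}\oplus Q^{(n)})+o(1)$$
for certain tuples $Q^{(n)}$. The direct sum of countably many copies of $R^{(n)}\oplus Q^{(n)}$ is unchanged, up to unitary equivalence, by adding one more copy of $R^{(n)}$. Therefore $R^{(n)}\oplus(M^{(n)})^{(\infty)}$ is within $o(1)$ of a unitary conjugate of $(M^{(n)})^{(\infty)}$. Add $\Delta_\Sigma$ to both and absorb the normal summand into it.
\end{proof}

\begin{lem}\label{grow}
Let $\varphi$ be a $\C^d$-valued function analytic near the closed unit disc $\overline{\mathbb D}$, and let $F$ be compact. If $0$ is an accumulation point of $\varphi^{-1}(F)$, then $\Delta_F\to\Delta_{F\cup\varphi(\overline{\mathbb D})}$.
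\end{lem}

\begin{proof}
By Herrero's theorem \cite{He}, a normal operator whose spectrum is connected and contains $0$ is a norm limit of nilpotents. This applies to $\Delta_{\overline{\mathbb D}}$. Write each approximating nilpotent as a finite, strictly upper triangular block matrix, and put distinct small numbers from $\varphi^{-1}(F)$ on its diagonal. We obtain operators $A_n$ which converge to $\Delta_{\overline{\mathbb D}}$ and are similar to diagonal operators with finite spectrum in $\varphi^{-1}(F)$. Hence $\Delta_F\to\Delta_F\oplus\varphi(A_n)$ for each $n$. These tuples converge to $\Delta_F\oplus\varphi(\Delta_{\overline{\mathbb D}})$.
\end{proof}

\subsection{Existence of fixed complements}

We now state the result used in the proof of Theorem \ref{main}.

\begin{thm}\label{compl}
Let $K\subset\reg(T)$ be a linearly convex compact set and let $1\le p\le d-1$. Then $T$ has property $(C_p)$ on $K$.
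\end{thm}

From now on $T$, $K$ and $p$ are as in this theorem; in particular $d\ge2$. Fix an open set $U\supset K$ with compact closure in $\reg(T)$. Let $E\subset\sigma(T)$ be the union of the left and right spectra of $T$ in the Calkin algebra. Call a compact set {\sl thin} if each of its points has a neighborhood in which the set is contained in an analytic set of dimension at most one.

The first step allows us to add a diagonal summand.

\begin{prop}\label{extract}
Let $F\subset E\setminus K$ be compact. There is a commuting tuple $T'$, with $K\subset\reg(T')$ and $\sigma(T')=\sigma(T)$, such that $(C_p)$ for $T'\oplus\Delta_F$ implies $(C_p)$ for $T$.
\end{prop}

The two cases of the dichotomy are as follows.

\begin{prop}\label{thick}
Let $F$ be a compact set which is disjoint from $K$ and is not thin. Then $T'\oplus\Delta_F$ has property $(C_p)$ for every commuting tuple $T'$ with $K\subset\reg(T')$.
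\end{prop}

\begin{prop}\label{thin}
Suppose that $E\setminus U$ is thin. Then $\sigma(T)\cap\overline U=\emptyset$, and $T'\oplus\Delta_E$ has property $(C_p)$ for every commuting tuple $T'$ with $\sigma(T')=\sigma(T)$.
\end{prop}

To deduce Theorem \ref{compl}, apply Proposition \ref{extract} with $F=E\setminus U$. If $F$ is not thin, use Proposition \ref{thick}. If it is thin, use Proposition \ref{thin}, which also shows that $F=E$.

\subsection{Proof of Proposition \ref{extract}}

List the eigenvalues of $\Delta_F$, with multiplicity, as $a^{(1)},a^{(2)},\dots$. Let $C^*(T)$ be the unital C$^*$-algebra generated by $T$. If $a=a^{(n)}$ is in the left essential spectrum, some state of $C^*(T)$ vanishes on the compact operators and on $\sum(T_j-a_j)^*(T_j-a_j)$. In the associated representation $\pi_n$, the tuple $\pi_n(T)$ has a joint eigenvector with eigenvalue $a$. Otherwise $a$ is in the right essential spectrum, and we obtain in the same way a joint eigenvector of $\pi_n(T)^*$ with eigenvalue $\bar a$.

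By Voiculescu's theorem \cite{Vo}, the representation $\pi=\mathrm{id}\oplus\bigoplus_n\pi_n$ is a pointwise norm limit of unitary conjugates of the identity representation. Put $\widehat T=\pi(T)$. Exactness of a Koszul complex is equivalent to invertibility of $\delta+\delta^*$, so $\sigma(\widehat T)=\sigma(T)$. At each point of $\reg(T)$, Lemma \ref{local}, with $S$ the Moore--Penrose inverse, gives a local analytic generalized inverse with values in $L(\Lambda)\otimes C^*(T)$. Hence $K\subset\reg(\widehat T)$. The orthogonal projections onto $N_p(T,\lambda)$, $\lambda\in K$, form a compact subset of the same algebra. Their unitary conjugates therefore converge uniformly to the projections onto $N_p(\widehat T,\lambda)$. It follows that $(C_p)$ for $\widehat T$ implies $(C_p)$ for $T$.

The chosen eigenvectors give a triangular form
$$\widehat T=\begin{pmatrix}\Delta'&*&*\\0&T'&*\\0&0&\Delta''\end{pmatrix},\qquad\Delta'\oplus\Delta''\cong\Delta_F .$$
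Here $T'$ is a commuting tuple having $T$ as a direct summand. The long exact sequence in Koszul cohomology gives $\sigma(T')\subset\sigma(\widehat T)\cup F$. Thus $\sigma(T')=\sigma(T)$.

It remains to remove the off-diagonal entries. Consider commuting tuples
$$R^{(\varepsilon)}=\begin{pmatrix}R'&\varepsilon B\\0&R''\end{pmatrix},$$
where $K\subset\reg(R^{(1)})$ and one of $\sigma(R')$, $\sigma(R'')$ misses $K$. Write $\delta'=\delta(R'-\lambda)$, $\delta''=\delta(R''-\lambda)$ and $\beta=\delta(B)$, so that $\delta'\beta+\beta\delta''=0$. Take $h$ as in (\ref{hom}) for the exact complex. Put $Z=h\beta$ if this is the complex of $R'$, and $Z=-\beta h$ otherwise. In both cases $Z$ has degree zero and $\beta=\delta'Z-Z\delta''$. Hence, near any given point of $K$,
$$\delta(R^{(\varepsilon)}-\lambda)=J_\varepsilon^{-1}\,\delta(R^{(0)}-\lambda)\,J_\varepsilon,\qquad J_\varepsilon=\begin{pmatrix}I&\varepsilon Z(\lambda)\\0&I\end{pmatrix}.$$
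Taking $\varepsilon=1$ shows that $R^{(0)}$, and so each of its summands, is regular on $K$. Moreover, $N_p(R^{(\varepsilon)},\lambda)$ tends to $N_p(R^{(0)},\lambda)$ uniformly on $K$ as $\varepsilon\to0$. Since $R^{(\varepsilon)}$ is similar to $R^{(1)}$ for $\varepsilon\ne0$, property $(C_p)$ passes from $R^{(0)}$ to $R^{(1)}$. Applying this first to $\Delta'$ and then to $\Delta''$ finishes the proof. \qed

\subsection{Proof of Proposition \ref{thick}}

The idea comes from control theory, where a dynamic feedback becomes a static one after the state space is enlarged. Here the additional states are supplied by $\Delta_F$.

\medskip
{\it Realizable functions.} Let $a$ be an eigenvalue of $\Delta_F$, and let $\ell$ be an affine function which vanishes at $a$ and has no zero on $K$. Choose a basis $v_1,\dots,v_d$ of $\C^d$ such that
$$\lambda-a=\ell(\lambda)v_1+\sum_{j\ge2}m_j(\lambda)v_j ,$$
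and let $\Lambda_0$ be the exterior algebra on $v_2,\dots,v_d$. For $\lambda\in K$ we have
$$N_p(a,\lambda)=(\lambda-a)\wedge\Lambda^{p-1}=\{v_1\wedge\xi+\Gamma_{a,\ell}(\lambda)\xi:\xi\in\Lambda_0^{p-1}\},$$
where
$$\Gamma_{a,\ell}(\lambda)\xi=\sum_{j\ge2}\frac{m_j(\lambda)}{\ell(\lambda)}\,v_j\wedge\xi\in\Lambda_0^p .$$
So this kernel is the graph of $\Gamma_{a,\ell}(\lambda)$. Since $1\le p\le d-1$, each $m_j/\ell$ is, up to sign, a matrix entry of $\Gamma_{a,\ell}$.

Call an operator function on $K$ {\sl realizable} if it has the form
\begin{equation}\label{real}
f(\lambda)=D+C\Gamma(\lambda)(I-A\Gamma(\lambda))^{-1}B .
\end{equation}
Here $A,B,C,D$ are constant bounded operators, $\Gamma$ is a finite direct sum of functions $\Gamma_{a,\ell}\otimes I$ on separable spaces, and $I-A\Gamma(\lambda)$ is invertible on $K$.

The usual rules for realizations apply (cf.\ \cite{BGK}). A sum $f_1+f_2$ is realized with $\Gamma=\Gamma_1\oplus\Gamma_2$ and $A=A_1\oplus A_2$. A product $f_1f_2$ is realized with the same $\Gamma$, with $D=D_1D_2$, and with
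$$A=\begin{pmatrix}A_1&B_1C_2\\0&A_2\end{pmatrix},\quad B=\begin{pmatrix}B_1D_2\\B_2\end{pmatrix},\quad C=\begin{pmatrix}C_1&D_1C_2\end{pmatrix}.$$
Suppose that $f$ is scalar and zero-free, with $D\ne0$, and put $A^\times=A-BD^{-1}C$. Comparing the two Schur complements in
$\left(\begin{smallmatrix}I-A\Gamma&B\\-C\Gamma&D\end{smallmatrix}\right)$
shows that $I-A^\times\Gamma$ is invertible and that
$$1/f=D^{-1}-D^{-1}C\Gamma(I-A^\times\Gamma)^{-1}BD^{-1}.$$
The condition $D\neq0$ can always be arranged by adding a small constant.

Let $\mathcal A$ be the closure in $C(K)$ of the scalar realizable functions. By the above, $\mathcal A$ is a unital algebra which contains the inverses of its zero-free elements. It contains $m/\ell$ whenever $m$ and $\ell$ are affine functions vanishing at the same point of $F$ and $\ell$ has no zero on $K$. This is clear for eigenvalues of $\Delta_F$, and it follows for the other points of $F$ by density.

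\medskip
{\it The algebra $\mathcal A$ contains the rational functions.} Choose $a\in F$ in no neighborhood of which $F$ is contained in an analytic curve. By linear convexity there are affine coordinates $(t,w)\in\C\times\C^{d-1}$, with origin at $a$, such that $t$ has no zero on $K$. We claim that $1/t\in\mathcal A$.

If not, some complex measure $\nu$ on $K$ annihilates $\mathcal A$ and satisfies $\int t^{-1}d\nu\ne0$. For $(\tau,\omega)\in F$ with $\tau$ small, the components of $(w-\omega)/(t-\tau)$ belong to $\mathcal A$. Therefore
$$\omega=\Big(\int\frac{d\nu}{t-\tau}\Big)^{-1}\int\frac{w\,d\nu}{t-\tau}.$$
So near $a$ the set $F$ lies in the graph of an analytic function of $\tau$. This contradicts the choice of $a$, and the claim follows.

Consequently $\mathcal A$ contains $t$ and $w_j=t\cdot(w_j/t)$. Hence it contains every quotient of polynomials whose denominator has no zero on $K$.

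\medskip
{\it Construction of the complement.} Put $R=T'\oplus\Delta_F$. The spaces $N_p(R,\lambda)$ are infinite dimensional, so (B) provides $Y$ and $L$ for $R$. A scalar realizable function times a constant operator is realizable, as one sees by tensoring with an identity. By (A) and the preceding step, $L$ is a uniform limit of realizable functions. Choose $f$ as in (\ref{real}) such that $f(\lambda)Y(\lambda)$ is invertible on $K$.

Let $\Delta$ be the direct sum of the scalar tuples $aI$ corresponding to the blocks of $\Gamma$. The eigenvalues of $\Delta_F$ have infinite multiplicity, so $R\oplus\Delta$ is unitarily equivalent to $R$. In the graph coordinates introduced above, $N_p(R\oplus\Delta,\lambda)$ consists of the triples $(Y(\lambda)u,\xi,\Gamma(\lambda)\xi)$. Define the constant operator
$$\Phi(x,\xi,\eta)=(Dx+C\eta,\ \xi-Bx-A\eta).$$
In terms of $(u,\xi)$, its restriction to this kernel is
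$$\begin{pmatrix}DY&C\Gamma\\-BY&I-A\Gamma\end{pmatrix}.$$
The lower right entry is invertible, and its Schur complement is $fY$, which is invertible as well. So $\Phi$ is bijective on each kernel. \qed

\subsection{Proof of Proposition \ref{thin}}

We use the following standard facts from \cite{Cu,EP,Ta}. Write $\sigma_H$ for the union of the left and right spectra. Both $\sigma$ and $\sigma_H$ satisfy the spectral mapping theorem for linear maps. The essential Taylor spectrum $\sigma_e(T)$ is the Taylor spectrum of $T$ in a faithful representation of the Calkin algebra, and $E$ is the corresponding $\sigma_H$. The set $\sigma(T)\setminus\sigma_e(T)$ is analytic in $\C^d\setminus\sigma_e(T)$. Finally, for a commuting {\sl pair} $R$,
\begin{equation}\label{pair}
\sigma(R)\setminus\sigma_H(R)\ \mbox{ is a union of components of }\C^2\setminus\sigma_H(R).
\end{equation}
Indeed, off $\sigma_H(R)$ the spaces $\im\delta^0\subset N(\delta^1)$ are closed and vary continuously.

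We also need the theorem of Thullen, Remmert and Stein \cite{RS}. Let $X$ be an analytic curve in an open set $\Omega$, and let $V$ be an analytic subset of $\Omega\setminus X$ of pure dimension $k$. If $k\ge2$, the closure of $V$ in $\Omega$ is analytic of pure dimension $k$. The same holds for $k=1$, provided that this closure is analytic near some regular point of $X$ on each irreducible component of $X$.

\medskip
{\it Step 1: $\sigma(T)\cap\overline U=\emptyset$.} Suppose not, and let $c$ be the maximum of $\re z_1$ on $\sigma(T)\cap\overline U$. By (\ref{open}), $\sigma(T)$ has interior points with $\re z_1>c$. So $\sigma(T_1,T_2)$ has interior points in the half-space $P=\{\re z_1>c\}\subset\C^2$.

Let $E_2$ be the projection of $E$ to $\C^2$. The set $E_2\cap P$ lies in the projection of the thin set $E\setminus U$, so its Hausdorff dimension is at most $2$. Hence $P\setminus E_2$ is connected, unbounded and dense in $P$. By (\ref{pair}) it misses $\sigma_e(T_1,T_2)$. It therefore meets $\sigma(T_1,T_2)$ in a proper analytic subset, which has no interior. This is a contradiction. In particular, $E$ itself is thin.

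\medskip
{\it Step 2: $\sigma_e(T)=E$.} Let $\lambda\notin E$. The set $E$ is covered by countably many analytic discs. Hence the linear maps $\pi:\C^d\to\C^2$ with $\pi(\lambda)\in\pi(E)$ form a set of real dimension at most $4d-2$. Choose $\pi$ outside this set. The complement of $\pi(E)$ is connected, so $\sigma_e(\pi(T))=\pi(E)$ by (\ref{pair}). Thus $\lambda\notin\sigma_e(T)$.

\medskip
{\it Step 3: every thin set $C$ lies on a curve.} By a curve we mean a locally closed analytic subset of $\C^d$ of pure dimension one, possibly empty.

At each accumulation point $a$ of $C$, let $Z_a$ be the smallest analytic germ containing the germ of $C$. It has pure dimension one. A small representative of $Z_a$ is smooth away from $a$, so its germ at any nearby accumulation point $b$ of $C$ is $Z_b$. Thus the $Z_a$ form a section of the sheaf of germs of analytic sets over the compact set of accumulation points. Like any section of a sheaf over a compact subset of $\C^d$, it extends to a neighborhood. This gives a curve containing all but finitely many points of $C$. After shrinking the neighborhood, we add a small disc through each remaining point.

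\medskip
{\it Step 4: the structure of $\sigma(T)$.} By Step 2, $V=\sigma(T)\setminus E$ is analytic in $\C^d\setminus E$. Let $V_k$ be its part of pure dimension $k$. By Step 3, $E$ lies on a curve $X$ which is closed in some open set $\Omega$. We apply the extension theorem to $(V_k\cap\Omega)\setminus X$.

For $k\ge2$ it shows that $\overline{V_k}$ is a compact analytic subset of $\C^d$. Hence $V_k$ is empty. For $k=1$, the closure of $(V_1\cap\Omega)\setminus X$ is analytic near all points of $X\setminus E$. No irreducible component of $X$ is contained in $E$, since none is compact. So this closure is analytic in $\Omega$.

It follows that the compact set $C=E\cup V_1$ is thin. By Steps 1 and 3, it lies on a curve $Z$ disjoint from $K$. The set $\sigma(T)\setminus C=V_0$ consists of isolated points of $\sigma(T)$, and it can accumulate only on $E$.

\medskip
{\it Step 5: $\Delta_E\to\Delta_F$ for some compact $F$ with $C\subset F\subset Z$.} The set $V_1$ is covered by finitely many irreducible components $Z'$ of $Z$, each of which has a nonempty open subset in $V_1$. For each of them $Z'\cap E$ is infinite. Otherwise $Z'\setminus E$ would be irreducible, and hence contained in $V_1$. Then $Z'\subset C$ would be compact, which is impossible.

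Let $\varphi:\widetilde Z\to Z'$ be the normalization. It is a proper map from a connected Riemann surface. So $\varphi^{-1}(C)$ is compact and $\varphi^{-1}(E)$ has an accumulation point. Cover $\varphi^{-1}(C)$ by finitely many closed coordinate discs, the first centered at this accumulation point and each later one centered at an interior point of an earlier one. Applying Lemma \ref{grow} to these discs in turn, for each $Z'$, produces $F$.

\medskip
{\it Step 6: reduction to a normal tuple.} Let $\mathcal G$ be the class of commuting tuples which have Taylor spectrum disjoint from $K$ and have property $(C_p)$. It is stable under similarities and finite direct sums. It is also open among commuting tuples, because in an exact complex the projection onto $N(\delta)$ is $\delta\delta^*(\delta+\delta^*)^{-2}$. Hence $R\to R'$ and $R'\in\mathcal G$ imply $R\in\mathcal G$.

Suppose that $\sigma(\ell(R))\cap\ell(K)=\emptyset$ for some linear form $\ell$, and let $\iota$ be contraction with $\ell$ on $\Lambda$. Then $\iota^2=0$ and
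$$\iota\,\delta(R-\lambda)+\delta(R-\lambda)\,\iota=\ell(R)-\ell(\lambda).$$
For $\lambda\in K$ the right side is invertible and commutes with $\iota$ and with $\delta(R-\lambda)$. So $N(\iota)$ is a fixed graded complement of the kernels, and $R\in\mathcal G$. By linear convexity, this applies whenever $\sigma(R)$ lies in a small enough neighborhood of a point outside $K$. Decomposing into finitely many summands, we see that $\mathcal G$ contains every tuple with finite spectrum outside $K$, and every commuting normal tuple with spectrum outside $K$. In particular $\Delta_F\in\mathcal G$.

If $E$ is empty, then $H$ is finite dimensional, $\sigma(T')=\sigma(T)$ is finite, and we are done. Otherwise choose $\eta>0$ such that $\mathcal G$ contains all commuting tuples within $3\eta$ of $\Delta_F$. By Step 4, only finitely many points of $\sigma(T')$ have Euclidean distance at least $\eta$ from $F$, and these are isolated. By Taylor's idempotent theorem \cite{Ta}, $T'$ is similar to $R'\oplus R$, where $\sigma(R')$ is this finite set and $\sigma(R)$ is the rest of $\sigma(T')$. We know that $R'\in\mathcal G$.

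Let $\lambda\notin\sigma(R)$. The curve $Z\setminus\{\lambda\}$ has no compact irreducible component, so it is Stein. By Siu's theorem \cite{Si} it has a Stein neighborhood in $\C^d\setminus\{\lambda\}$. On that neighborhood, Cartan's Theorem B gives analytic functions $u_j$ with
$$\sum_ju_j(z)(z_j-\lambda_j)=1 .$$
The neighborhood contains $C$, so it omits only finitely many points of $\sigma(R)$, all isolated. Near each of them the equation is solved by inverting one coordinate. We thus have a solution near $\sigma(R)$. Taylor's functional calculus \cite{Ta} turns it into a solution of $\sum B_j(R_j-\lambda_j)=I$ in the commutant of $R$.

Lemma \ref{absorb} now applies with $\Sigma=F\cup\sigma(R)$. The Hausdorff distance between $\Sigma$ and $F$ is less than $\eta$. So some tuple similar to $R\oplus\Delta_F$ is within $3\eta$ of $\Delta_F$. Hence $R\oplus\Delta_F\in\mathcal G$, and therefore $T'\oplus\Delta_F\in\mathcal G$. By Step 5 we have $T'\oplus\Delta_E\to T'\oplus\Delta_F$. We conclude that $T'\oplus\Delta_E\in\mathcal G$. \qed

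\end{document}
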